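\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{An Elementary Proof of the Test Set Theorem for Finite Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acevedo and Velasco showed that the nonnegativity of a form of low degree, invariant under a finite reflection group, can be tested on the reflecting hyperplanes. We give a short proof of their theorem. Once basic invariants are given, it needs only the inverse function theorem and an induction on the degree of a polynomial vanishing on an orbit. It uses neither the factorization of the Jacobian nor the geometry of chambers and orbit spaces. We then show that their degree bound is sharp for every finite reflection group, whether or not it contains $-1$.
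\end{abstract}

\maketitle

\section{Introduction}

Symmetry often makes it easier to decide whether a real polynomial is nonnegative, because it forces any negative values to show up on a small set that is known in advance. Such a set is called a test set, or witness set. Choi, Lam and Reznick~\cite{CLR} found a finite one for even symmetric sextics. For symmetric polynomials in general one has the following result.

\begin{theorem*}[Timofte~\cite{Ti}, see also~\cite{R}]
If a symmetric polynomial of degree $2d$ takes a negative value, then it takes one at a point whose coordinates assume no more than $\max\{2,d\}$ different values.
\end{theorem*}

This note concerns the witness set which Acevedo and Velasco~\cite{AV} found for an arbitrary finite reflection group. Fix a root system $\Phi$ in an $n$-dimensional euclidean space $V$; the roots need not span $V$. Write $\W$ for its reflection group, $\HH_\W$ for the union of the hyperplanes $\alpha^\perp$ with $\alpha\in\Phi$, and $\eta_1,\dots,\eta_n$ for basic invariants of degrees $d_1\leq\dots\leq d_n$ (definitions are recalled in Section~\ref{S:Prelims}). Our aim is a simpler proof of their main theorem.

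\begin{theorem}[{\cite[Theorem 1.1]{AV}}]\label{ThmA}
Suppose that $|x|^2\in\RR[\eta_1,\dots,\eta_{n-1}]$, and let $F$ be a $\W$-invariant form of degree $2d<2d_n$. Then $F\geq 0$ on $V$ if and only if $F\geq 0$ on $\HH_\W$.
\end{theorem}

We know of three earlier proofs. All of them study the curves on which $\eta_1,\dots,\eta_{n-1}$ are constant.
\begin{enumerate}
\item The original proof in~\cite{AV} shows by commutative algebra that the complex projective curve is reduced, and then applies B\'ezout's theorem. It also uses the factorization mentioned next.
\item A shorter proof is contained in~\cite[Theorem 1.3 and Corollary 1.4]{AV}. On each curve $F$ is an affine function of $\eta_n$, so Lagrange multipliers lead to a zero of the Jacobian of the $\eta_i$. That zero lies in $\HH_\W$ because the Jacobian factors as the product of the positive roots. The standard proof of the factorization~\cite[\S 3.13]{H} rests on the Jacobian criterion for algebraic independence and on the identity $\sum_i(d_i-1)=|\Phi|/2$. The identity in turn needs Molien's formula and the determination of all reflections in $\W$. (For a treatment of the Jacobian without Molien series see~\cite{Te}.)
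\item Friedl, Riener and Sanyal~\cite[Section 3]{FRS} use the same affine dependence in the orbit space. They allow inhomogeneous $F$, but assume that $\Phi$ spans $V$. They rely on the facts that a closed chamber is a fundamental domain, that $(\eta_1,\dots,\eta_n)$ maps it homeomorphically onto its image in $\RR^n$, and that the two boundaries correspond.
\end{enumerate}

In (2) and (3) the affine dependence is immediate, and we borrow it. The substantial step, which both take from the structure theory of reflection groups, is to show that an extremum of $\eta_n$ on the curve lies on a hyperplane. Our simplification is that no structure theory is needed for this step. Lemma~\ref{key} does the job in a few lines, directly from the fact that $\W$ is generated by reflections. That Lemma and the first proof in Section~\ref{S:Proofs} make up the whole argument. Chevalley's theorem enters only to supply the invariants named in the statement.

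One may also ask whether the bound $2d_n$ can be raised. It cannot when $-1\in\W$, by~\cite[Theorem 1.2]{AV}, nor when inhomogeneous polynomials are allowed, by~\cite[Section 3]{FRS}. A better choice of base point shortens the construction of~\cite{AV} and removes the restriction on $\W$.

\begin{theorem}\label{ThmB}
For every finite reflection group $\W$ and every integer $d\geq d_n$, some $\W$-invariant form of degree $2d$ is nonnegative on $\HH_\W$ but not on $V$.
\end{theorem}

For example, this lowers the degree of the counterexamples of~\cite{AV} from $28$ to $24$ for $E_6$, and from $4n$ to $4n-4$ for $D_n$ with $n$ odd. Theorem~\ref{ThmB} plays no part in the proof of Theorem~\ref{ThmA}.

\section{Preliminaries}\label{S:Prelims}

\begin{definition}
For a nonzero $\alpha\in V$ let
\[ s_\alpha(x)=x-2\frac{\langle \alpha,x\rangle}{\langle\alpha,\alpha\rangle}\,\alpha .\]
A root system is a finite set $\Phi$ of nonzero vectors with $\Phi\cap\RR\alpha=\{\pm\alpha\}$ and $s_\alpha(\Phi)=\Phi$ for all $\alpha\in\Phi$. Its reflection group $\W$ is the group generated by the $s_\alpha$, $\alpha\in\Phi$.
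\end{definition}

The group $\W$ permutes $\Phi$ and fixes $\Phi^\perp$ pointwise, so it is finite. It acts by isometries, so it preserves $\HH_\W=\bigcup_{\alpha\in\Phi}\alpha^\perp$. A polynomial $f$ on $V$ is invariant if $f\circ w=f$ for all $w\in\W$.

\begin{theorem}[Chevalley~\cite{C}]
There are $n$ forms $\eta_1,\dots,\eta_n$ of positive degrees which generate the $\RR$-algebra of $\W$-invariant polynomials.
\end{theorem}

\begin{definition}
Any such forms, ordered by degree, are called basic invariants. The Chevalley mapping is $\Psi=(\eta_1,\dots,\eta_n):V\to\RR^n$.
\end{definition}

\section{Geometry of orbits outside the hyperplanes}

\begin{lemma}\label{key}
If $z\notin\HH_\W$ then the differential $d\Psi_z$ is invertible.
\end{lemma}

\begin{proof}
Let $u\in\ker d\Psi_z$, and for a polynomial $f$ put $Df:=\langle\nabla f(z),u\rangle\in\RR$. By the chain rule, $D$ kills every invariant. Let $I_k$ be the $\W$-stable space of polynomials of degree at most $k$ which vanish on the orbit $\W z$. We show by induction that $D$ kills $I_k$, starting from $I_0=0$.

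Let $k\geq 1$, $f\in I_k$ and $\alpha\in\Phi$. The polynomial $f-f\circ s_\alpha$ vanishes on $\alpha^\perp$, so
\[ f-f\circ s_\alpha=\langle\alpha,x\rangle\, g \]
for a polynomial $g$ of degree less than $k$. The left side vanishes on $\W z$ and $\langle\alpha,x\rangle$ has no zero there, so $g\in I_{k-1}$. Thus $g(z)=Dg=0$, and the product rule gives $Df=D(f\circ s_\alpha)$. This holds for all $f\in I_k$ and all generators $s_\alpha$, so $Df=D(f\circ w)$ for all $w\in\W$. Hence
\[ |\W|\,Df=D\Big(\sum_{w\in\W}f\circ w\Big)=0, \]
because the sum is invariant. This completes the induction.

Now $f=\langle x-z,u\rangle\prod_{p\in\W z\setminus\{z\}}|x-p|^2$ vanishes on $\W z$. Therefore
\[ 0=Df=|u|^2\prod_{p\in\W z\setminus\{z\}}|z-p|^2, \]
and $u=0$.
\end{proof}

\begin{remark}
The statement of Lemma~\ref{key} is classical, see~\cite{St} and~\cite[\S 3.13]{H}. The device of dividing $f-f\circ s_\alpha$ by the root, inducting on the degree and averaging is Chevalley's (\cite{C}, \cite[\S 3.4]{H}). He applied it to the ideal generated by the invariant forms of positive degree. Here it is applied to the ideal of an orbit.
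\end{remark}

The next Lemma is needed only for Theorem~\ref{ThmB}. It is also well known, and is usually derived from the longest element of $\W$. We include a direct proof.

\begin{lemma}\label{antipode}
There is a point $y\notin\HH_\W$ such that $-y\in\W y$.
\end{lemma}

\begin{proof}
Take $v\notin\HH_\W$ and choose $w\in\W$ minimizing $\langle wv,v\rangle$. For each $\alpha\in\Phi$, the inequality $\langle s_\alpha wv,v\rangle\geq\langle wv,v\rangle$ says that the nonzero numbers $\langle\alpha,wv\rangle$ and $\langle\alpha,v\rangle$ have opposite signs. So, with $T:=-w$, the points $v$ and $Tv$ lie in the same connected component $K$ of $V\setminus\HH_\W$. As $T$ permutes the components, $T(K)=K$. Since $K$ is convex and $T$ has finite order $m$, the point $y=\frac1m\sum_{k=1}^{m}T^kv$ lies in $K$. It satisfies $Ty=y$, that is, $wy=-y$.
\end{proof}

\section{Proof of Main Theorems}\label{S:Proofs}

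\begin{proof}[Proof of Theorem~\ref{ThmA}]
Assume that $F\geq0$ on $\HH_\W$ and let $y\in V$. The closed set
\[ C:=\{x\in V:\ \eta_i(x)=\eta_i(y)\text{ for } 1\leq i\leq n-1\} \]
contains $y$, and it is compact because $|x|^2$ is constant on it. The form $F$ is a linear combination of products of the $\eta_i$, each product having degree $2d<2d_n$. None of them contains $\eta_n$ twice, so $F=a+b\eta_n$ on $C$ for some constants $a,b$. Changing the sign of $\eta_n$ if necessary, we may take $b\geq0$.

Let $z$ minimize $\eta_n$ on $C$. Then for no $\varepsilon>0$ is $\Psi(z)-(0,\dots,0,\varepsilon)$ a value of $\Psi$. By the inverse function theorem $d\Psi_z$ is not invertible, so $z\in\HH_\W$ by Lemma~\ref{key}. Hence $F(y)\geq F(z)\geq 0$. The converse is trivial.
\end{proof}

\begin{remark}
The argument uses only that $F$ is at most linear in $\eta_n$, and it produces a point $z$ with $|z|=|y|$. So, under the same hypothesis on $|x|^2$, every invariant polynomial of degree less than $2d_n$, homogeneous or not, attains its minimum over each sphere about the origin at a point of $\HH_\W$. When $\Phi$ spans $V$ this is proved in~\cite[Section 3]{FRS}.
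\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
If $\Phi$ is empty, take $-|x|^{2d}$. Otherwise the point $y$ of Lemma~\ref{antipode} is nonzero, and we scale it so that $|y|=1$. If $d_i$ is odd then $\eta_i(y)=\eta_i(-y)=-\eta_i(y)$, so $\eta_i(y)=0$. Consequently no odd power of $|x|$ occurs in
\[ \phi:=\sum_{i=1}^n|x|^{2(d-d_i)}\big(\eta_i-\eta_i(y)|x|^{d_i}\big)^2, \]
and $\phi$ is an invariant polynomial, homogeneous of degree $2d$, with $\phi(y)=0$.

If $|x|=1$ and $\phi(x)=0$ then $\Psi(x)=\Psi(y)$, so every invariant has the same value at $x$ as at $y$. In particular the invariant $\prod_{\alpha\in\Phi}\langle\alpha,\cdot\,\rangle$ is nonzero at $x$, which means that $x\notin\HH_\W$. By compactness there is an $\varepsilon>0$ such that $\phi\geq\varepsilon$ at all unit vectors of $\HH_\W$. The form $\phi-\varepsilon|x|^{2d}$ is then nonnegative on $\HH_\W$, and its value at $y$ is $-\varepsilon$.
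\end{proof}

\end{document}
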